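\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Conductivity of the Sierpinski triangle with arbitrary bond disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity exponent of the Sierpinski triangle is obtained exactly for every distribution of independent bond resistances $r$. It equals $\max\{\ln(5/3),\kappa\}/\ln 2$, where $\kappa$ is the upper limit of $4P(r>u)^2\ln u$ as $u\to\infty$. The conductivity at iteration $i$ is asymptotic to a positive multiple of $(3/5)^i$ if and only if the smaller of two bond resistances has a finite logarithmic moment. The best previous theorem required a finite mean.
\end{abstract}
\maketitle

\section{Introduction}

Three bonds joined in a loop make a cell T$_0$. Three translated copies of T$_i$, touching pairwise at their corners, make the Sierpinski triangle T$_{i+1}$. So T$_i$ has $3^i$ cells, side $\xi=2^i$, and three apex nodes $A,B,C$. Van Siclen \cite{cvs} assigned to it the conductivity $\sigma^{(i)}$ of an infinite planar array of such triangles. He argued that $\sigma^{(i)}$ decays as $\xi^{-\zeta}$ with $\zeta=\mu_w^*-\ln3/\ln2$, and for identical bonds he extrapolated the heuristic value $\mu_w^*\approx2.133$.

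Here the decay is determined exactly, and the bond resistances may be random, with values in $(0,\infty)$. In the model of \emph{independent cells}, the triples of resistances in different cells are independent and share an arbitrary joint distribution, which may be anisotropic. The middle value of a triple is denoted $r_m$. In the special case of \emph{independent bonds}, all resistances are independent, with a common tail $q(u)=P(r>u)$. Two results are proved.

\textbf{Result 1.} \emph{For independent cells, the limit $\sigma_*=\lim_{i\to\infty}(5/3)^i\sigma^{(i)}$ exists and is finite. It is positive if and only if}
\begin{equation}
\av{\ln(1+r_m)}<\infty. \label{crit}
\end{equation}
\emph{The three effective apex-to-apex bond conductances of a single triangle, multiplied by $(5/3)^i$, also tend to $\sigma_*$. They do so almost surely if (\ref{crit}) holds, and in probability otherwise.}

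\textbf{Result 2.} \emph{For independent bonds with any distribution,}
\begin{equation}
\zeta\equiv\limsup_{i\to\infty}\frac{-\ln\sigma^{(i)}}{\ln\xi}
=\frac{\max\{\ln(5/3),\kappa\}}{\ln2},
\qquad
\kappa=\limsup_{u\to\infty}4q(u)^2\ln u\in[0,\infty]. \label{main}
\end{equation}
\emph{The first upper limit is a true limit if $\kappa\le\ln(5/3)$, or if the second is a true limit.}

The strongest earlier result is that of Cao, Jiao and Qiu \cite{cjq}, who obtain convergence for a single triangle under the sufficient condition $\av{r_m}<\infty$.

Section II sets up four renormalization inequalities, and Sec.~III derives the results from them. Section IV compares these with the literature, and Sec.~V notes what remains open. Two supporting calculations are in the Appendices.

\section{Renormalization method}

Seen from its apex nodes, T$_i$ is equivalent to a triangle of effective conductances $g_{AB},g_{BC},g_{CA}$, with sum $g$. Apex potentials $f$ dissipate the power
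\[
\mathcal E(f)=g_{AB}(f_A-f_B)^2+g_{BC}(f_B-f_C)^2+g_{CA}(f_C-f_A)^2,
\]
which is the minimum over all interior potentials. T$_i$ is also equivalent to a star whose \emph{arms} have resistances $a,b,c$, with sum $s$. Up to permutations,
\begin{equation}
g_{AB}=\frac{c}{ab+bc+ca},\qquad
h_A\equiv g_{AB}+g_{CA}=\Big(a+\frac{bc}{b+c}\Big)^{-1}. \label{star}
\end{equation}
Here $h_A$ is the power when $A$ is at potential 1 and $B,C$ are grounded. Note that $1/s\le h_A\le1/a$ and $h_A+h_B+h_C=2g$. For a cell, $a=r_{AB}r_{CA}/(r_{AB}+r_{BC}+r_{CA})$. Each arm of a cell is therefore smaller than both adjoining bond resistances, and
\begin{equation}
r_m/3\le\max(a,b,c)\le r_m\qquad(i=0). \label{cell}
\end{equation}

The array of Ref.~\cite{cvs} has a copy of T$_i$ on each upward triangle of a triangular lattice, whose spacing we take as the unit of length. The copies are now independent. The conductivity is defined by the usual variational formula \cite{jko},
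\begin{equation}
\sigma^{(i)}=\tfrac23\inf_\varphi\av{\mathcal E(\ell+\varphi)}. \label{def}
\end{equation}
Here $\ell$ is a linear potential with unit gradient, in any fixed direction, and $\varphi$ runs over square-integrable stationary functions of the disorder on the lattice nodes. The factor $2/3$ gives $\sigma^{(0)}=\sigma_0$ for identical bonds of conductance $\sigma_0$, as in Ref.~\cite{cvs}. Appendix A shows that, for $0\le\epsilon\le1/12$,
\begin{align}
P[\max(g_{AB},g_{BC},g_{CA})>t]\le\epsilon&\ \Longrightarrow\ \sigma^{(i)}\le(1+108\epsilon)\,t, \label{up}\\
P[\max(a,b,c)>u]\le\epsilon&\ \Longrightarrow\ \sigma^{(i)}\ge[3(1+108\epsilon)\,u]^{-1}. \label{low}
\end{align}
Thus $0<\sigma^{(i)}<\infty$, and it is enough to study one triangle.

Label by $1,2,3$ the independent copies of T$_i$ at the apexes $A,B,C$ of T$_{i+1}$, and let primes refer to T$_{i+1}$. The centers of the three stars are joined by the resistances $x=c_2+b_3$, $y=c_1+a_3$ and $z=b_1+a_2$. With $S=x+y+z$, the triangle-star transformation gives
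\begin{equation}
a'=a_1+\frac{yz}{S},\qquad b'=b_2+\frac{zx}{S},\qquad c'=c_3+\frac{xy}{S}. \label{rec}
\end{equation}

\medskip\noindent\emph{Long arms.}
Let $X_i(u)$ be the largest of $P(a>u)$, $P(b>u)$, $P(c>u)$ for T$_i$. It is nonincreasing in $u$ and, by Eq.~(\ref{rec}), nondecreasing in $i$. Appendix B shows that, for $i\ge2$ and $u,v>0$,
\begin{equation}
X_{i+1}(u+18v)\le X_i(u)+4X_i(v)^2+208X_i(v)^3. \label{tail}
\end{equation}
It also gives the starting bounds
\begin{equation}
X_2(9v)\le25P(r_m>v),\qquad X_2(9v)\le q(v)^2+96q(v)^3, \label{init}
\end{equation}
for independent cells and independent bonds, respectively.

\medskip\noindent\emph{Truncated mean resistance.}
Fix $L>0$, and call a copy of T$_i$ \emph{good} if its three arms are at most $L$. This has probability $\pi\ge1-3X_i(L)$, which will be positive in every application. Write $\av{\cdot}_L$ for the average conditioned on all copies involved being good, and set
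\[
m_i(L)=\pi\av{s}_L,\qquad \rho=\tfrac13\av{s}_L,\qquad
V_i(L)=\av{(a-\rho)^2+(b-\rho)^2+(c-\rho)^2}_L.
\]
The inequalities of Markov and Chebyshev give
\begin{align}
X_i(u)&\le3X_i(L)+m_i(L)/u, \label{markov}\\
X_i(u)&\le3X_i(L)+V_i(L)/(u-\rho)^2\qquad(u>\rho). \label{cheb}
\end{align}
Summing Eq.~(\ref{rec}) yields
\[
s'=a_1+b_2+c_3+\frac S3-\frac{\Delta}{6S},\qquad \Delta=(x-y)^2+(y-z)^2+(z-x)^2.
\]
Condition on the three copies being good. They remain independent, $S\le6L$, and the linear terms have average $\frac53\av{s}_L$. Let $\bar a,\bar b,\bar c$ be the conditional means. Since $x-y=(c_2-c_1)+(b_3-a_3)$,
\[
\av{(x-y)^2}_L\ge2\av{(c-\bar c)^2}_L+(\bar a-\bar b)^2.
\]
Add the two similar bounds and use the identity of cyclic sums $\sum(\bar a-\bar b)^2=3\sum(\bar a-\rho)^2$. This gives $\av{\Delta}_L\ge2V_i(L)$. The probability that some copy is not good is at most $9X_i(L)$, and $s'\le3L'$ whenever T$_{i+1}$ is good at threshold $L'$. Hence, for any $L'>0$,
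\begin{equation}
m_{i+1}(L')\le\tfrac53m_i(L)+27L'X_i(L)-\frac{\pi^3V_i(L)}{18L}. \label{bulk}
\end{equation}

\medskip\noindent\emph{Truncated mean conductance.}
Grounding the three midpoints of the sides of T$_{i+1}$ shows that $h_A'\le g_1$, $h_B'\le g_2$ and $h_C'\le g_3$. So $g_{AB}'\le\min(g_1,g_2)$, and $g'$ is at most three times the middle value of $g_1,g_2,g_3$. Let $U_i=3^iU$, and let $\delta_i=P(g>U_i)$ for T$_i$. Then $\delta_{i+1}\le3\delta_i^2$. Choose $U$ with $\delta_0\le1/6$, so that $3\delta_i\le2^{-2^i}$. Define $\Gamma_i=\av{g\,\mathbf 1_{g\le U_i}}>0$.

To bound $h_A'$ more closely, put the trial potential $2/5$ on the two midpoints next to $A$, and $1/5$ on the third. Call the resulting power $Q_A$, and define $Q_B,Q_C$ likewise. All apex potential differences in copies 2 and 3 are at least $1/5$, so $Q_A\ge(g_2+g_3)/25$. In $Q=Q_A+Q_B+Q_C$, the two conductances at the outer apex of each copy have coefficient $14/25$, and the third has coefficient $2/25$. Each of the three orientations thus has total coefficient $6/5$.

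Let $a^{(0)}$ be the arm at $A$ of the single cell containing $A$, and let $D$ be the event $a^{(0)}\ge25/\Gamma_i$. This event is independent of copies 2 and 3. On it, $h_A'\le1/a'\le1/a^{(0)}\le\Gamma_i/25$. Therefore
\[
2g'\le Q-\mathbf 1_D\,(g_2+g_3-\Gamma_i)/25.
\]
On the right side, replace by zero the conductances of any copy with $g_j>U_i$. The expression stays nonnegative, and its average becomes $\frac65\Gamma_i-\frac1{25}P(D)\Gamma_i$. It is altered with probability at most $3\delta_i$. Consequently
\begin{equation}
\Gamma_{i+1}\le\tfrac35\Gamma_i\Big[1-\tfrac1{30}P\big(a^{(0)}\ge25/\Gamma_i\big)\Big]+2^{-2^i}U_{i+1}. \label{cond}
\end{equation}
The same holds with $b^{(0)}$ or $c^{(0)}$ in place of $a^{(0)}$.

\medskip\noindent\emph{Weak cuts.}
For independent bonds $h_A,h_B,h_C$ have the same distribution. Let $\Theta_i(t)=-\ln P(h_A>t)$ for T$_i$. Then, for $j\ge1$ and $\theta\ge0$,
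\begin{equation}
\Theta_n(t)\ge\theta\ \Longrightarrow\ \Theta_{n+j}(2t)\ge\theta+(j-1)(1-e^{-2\theta})^2. \label{cut}
\end{equation}

To see this, divide T$_{n+j}$ into blocks T$_n$. Call a block \emph{weak} at one of its apexes if its $h$ at that apex is at most $t$. If the block containing $A$ is weak at $A$, the whole triangle has $h_A\le t$.

For $l=1,\dots,j-1$, the copy of T$_{n+l}$ containing $A$ meets the rest of the triangle at two junctions. Each junction is shared by an inside block and an outside block. Suppose that at each junction at least one of these is weak. Give a junction the potential 1 if its outside block is weak there, and 0 otherwise. Give all other block apexes the potential 1 inside T$_{n+l}$ and 0 outside. Only two weak blocks dissipate power, so $h_A\le2t$.

Number the blocks along each of the sides $AB$ and $AC$ by $0,1,2,\dots$, starting from $A$. Cut $l$ uses blocks $2^l-1$ and $2^l$ on both sides, so all the blocks used are distinct and independent. Thus $P(h_A>2t)\le e^{-\theta}[1-(1-e^{-2\theta})^2]^{j-1}$, which implies Eq.~(\ref{cut}).

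\section{Conductivity amplitude and exponent}

\noindent\emph{Necessity of the logarithmic moment.}
Multiply Eq.~(\ref{cond}) by $(5/3)^{i+1}$. The last term is still summable, so $(5/3)^i\Gamma_i$ has a finite limit $\Gamma_*$. Markov's inequality gives
\begin{equation}
P[(5/3)^ig>t]\le\delta_i+(5/3)^i\Gamma_i/t. \label{tight}
\end{equation}
By Eq.~(\ref{up}), every distribution therefore satisfies
\begin{equation}
\sigma^{(i)}=O\big((3/5)^i\big). \label{always}
\end{equation}

If $\Gamma_*>0$, summing the rescaled Eq.~(\ref{cond}) shows that $\sum_iP[a^{(0)}\ge C(5/3)^i]<\infty$ for some constant $C$. This means $\av{\ln(1+a^{(0)})}<\infty$. The same holds for the other two arms, so Eq.~(\ref{cell}) gives (\ref{crit}). Hence $\Gamma_*=0$ when (\ref{crit}) fails. In that case $(5/3)^ig\to0$ in probability by Eq.~(\ref{tight}), and $(5/3)^i\sigma^{(i)}\to0$ by Eq.~(\ref{up}).

\medskip\noindent\emph{Sufficiency of the logarithmic moment.}
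Assume (\ref{crit}). The idea is to combine Eqs.~(\ref{tail}) and (\ref{bulk}) so that the decrease in each pays for the error term of the other. For $i\ge2$ put $L_i=(5/3)^iL$, let $\pi_i,\rho_i$ be the values of $\pi,\rho$ at this threshold, and define
\begin{gather*}
M_i=m_i(L_i)/L_i,\qquad W_i=V_i(L_i)/L_i^2,\qquad p_i=X_i(L_i),\qquad \bar p_i=X_i(L_i/72),\\
G_i=\int_{3L_i/4}^\infty X_i(u)\,\frac{du}{u},\qquad \Phi_i=M_i+120\,G_i.
\end{gather*}
Equation (\ref{bulk}) becomes
\begin{equation}
M_{i+1}\le M_i+27p_i-\pi_i^3W_i/30. \label{M}
\end{equation}
Equation (\ref{tail}) with $v=u/72$ gives $X_{i+1}(5u/4)\le X_i(u)+212X_i(u/72)^2$. Integrate this against $du/u$ over $u>L_i$. The left side becomes $G_{i+1}$. Since $\ln(4/3)>1/4$ and $\ln54<4$,
\[
G_{i+1}\le G_i-p_i/4+212\,\bar p_i(G_i+4\bar p_i).
\]
Together these give
\begin{equation}
\Phi_{i+1}\le\Phi_i-3p_i-\pi_i^3W_i/30+25440\,\bar p_i(G_i+4\bar p_i). \label{Phi}
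\end{equation}

Suppose $\Phi_i\le\epsilon\le1/100$. Then $p_i\le4G_i\le\epsilon/30$, so $\pi_i\ge1/2$ and $\rho_i=M_iL_i/(3\pi_i)\le L_i/144$. Equations (\ref{markov}) and (\ref{cheb}) give
\[
\bar p_i\le73\epsilon,\qquad \bar p_i\le3p_i+144^2W_i.
\]
Use the first bound inside the parentheses of Eq.~(\ref{Phi}) and the second outside. The last term is then at most $C_0\epsilon(p_i+W_i)$, with $C_0$ an absolute constant. Fix $\epsilon$ so that $C_0\epsilon\le1/480$. Then
\begin{equation}
\Phi_i\le\epsilon\ \Longrightarrow\ \Phi_{i+1}\le\Phi_i-(p_i+W_i)/480. \label{lyap}
\end{equation}

As $L\to\infty$, $M_2\le\av{\min(s/L_2,3)}\to0$. Also $G_2\to0$, by Eqs.~(\ref{init}) and (\ref{crit}). Choose $L$ so that $\Phi_2\le\epsilon$. By induction Eq.~(\ref{lyap}) applies at every $i\ge2$, and so
\[
\sum_i(p_i+W_i)<\infty.
\]
Equation (\ref{M}) now shows that $M_i$ converges. As $\pi_i\to1$, the sequence $(3/5)^i\rho_i$ has a finite limit $\rho_*$. For every $\eta>0$ the probabilities
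\[
P(|a-\rho_i|>\eta L_i)\le3p_i+W_i/\eta^2
\]
are summable, and likewise for $b$ and $c$. By the Borel--Cantelli lemma, $(3/5)^i(a,b,c)\to(\rho_*,\rho_*,\rho_*)$ almost surely, however the triangles of different $i$ are coupled.

Since $g\ge1/s$, Eq.~(\ref{tight}) excludes $\rho_*=0$. By Eq.~(\ref{star}), the three rescaled conductances tend to $\sigma_*=1/(3\rho_*)$. Finally, apply Eqs.~(\ref{up}) and (\ref{low}) with $t=(1+\eta)\sigma_*(3/5)^i$ and $u=(1+\eta)\rho_*(5/3)^i$. Letting $i\to\infty$ and then $\eta\to0$ gives $(5/3)^i\sigma^{(i)}\to\sigma_*$. This proves Result 1.

\medskip\noindent\emph{Upper bound on the exponent.}
From here on the bonds are independent. Suppose $\kappa<\infty$ and take any $\beta>\max\{\ln(5/3),\kappa\}$. Choose $k,d$ with $\kappa<k<d<\beta$. For a large constant $\Lambda$, now put $L_i=e^{\Lambda+\beta i}$ and $M_i=m_i(L_i)/L_i$. Define
\[
F=F_1+F_2,\qquad F_1(\tau)=\frac{k}{4(\Lambda+\tau)},\qquad F_2(\tau)=\frac{e^{-\tau}}{\Lambda},\qquad
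K=\frac{27(1+k/4)}{1-\frac53e^{-\beta}}.
\]
We show by induction that, for all $i\ge2$,
\begin{equation}
M_i\le K/\Lambda,\qquad X_i(L_ie^\tau)\le F(\tau)\quad\text{for all }\tau\ge0. \label{wave}
\end{equation}

By Eq.~(\ref{init}), $X_2(u)\le k/(4\ln u)$ for large $u$. For large $\Lambda$ this gives the second bound at $i=2$. It also gives the first, since
\[
M_2\le3\big[L_2^{-1/2}+X_2(L_2^{1/2})\big]\le3e^{-\Lambda/2}+\frac{3k}{2\Lambda}\le\frac K\Lambda.
\]

Assume (\ref{wave}) at iteration $i$. Equation (\ref{bulk}) gives $M_{i+1}\le\frac53e^{-\beta}K/\Lambda+27F(0)=K/\Lambda$. Next choose $H\ge0$ with $e^d+18e^{-H}\le e^\beta$. Equation (\ref{tail}), with $u=L_ie^{\tau+d}$ and $v=L_ie^{\tau-H}$, gives
\begin{equation}
X_{i+1}(L_{i+1}e^\tau)\le F(\tau+d)+4w^2+208w^3,\qquad w=X_i(L_ie^{\tau-H}). \label{step}
\end{equation}
If $\tau\ge H$, then $w\le F(\tau-H)$. If $\tau<H$, Eq.~(\ref{markov}) gives $w\le3F(0)+e^HK/\Lambda$, while $F_2(\tau)\ge e^{-H}/\Lambda$. In both cases
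\[
w\le(1+H/\Lambda)F_1(\tau)+C_1F_2(\tau).
\]
Because $F_1$ and $F_2$ are $O(1/\Lambda)$, it follows that
\[
4w^2+208w^3\le4(1+C_2/\Lambda)F_1(\tau)^2+(C_2/\Lambda)F_2(\tau).
\]
The constants $C_1,C_2$ do not depend on $i$, $\tau$ or $\Lambda\ge1$. On the other hand,
\[
F(\tau)-F(\tau+d)\ge\frac dk\,\frac{4F_1(\tau)^2}{1+d/\Lambda}+(1-e^{-d})F_2(\tau).
\]
As $d>k$, this exceeds $4w^2+208w^3$ once $\Lambda$ is large, uniformly in $i$ and $\tau$. The right side of Eq.~(\ref{step}) is then at most $F(\tau)$, which completes the induction.

Take $\Lambda$ also large enough that $3F(0)\le1/12$. Equation (\ref{low}) gives $\sigma^{(i)}\ge1/(30L_i)$, so $\zeta\ln2\le\beta$. Hence $\zeta\ln2\le\max\{\ln(5/3),\kappa\}$.

\medskip\noindent\emph{Lower bound on the exponent.}
We show that for each $\eta>0$ there are constants $C$ and $i_0$ such that
\begin{equation}
i\ge i_0\ \text{ and }\ 4i\,q(u)^2\ge1+\eta\ \Longrightarrow\ \sigma^{(i)}\le10\,i^C/u. \label{bottle}
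\end{equation}

Choose $0<\delta<1$ so that $\omega=(1+\delta)/[(1-\delta)^2(1+\eta)]<1$. Put $\theta_n=(1+\delta)^n(1+\eta)/(4i)$. Both bonds at an apex of a cell exceed $u$ with probability $q(u)^2$, so $\Theta_0(2/u)\ge q(u)^2\ge\theta_0$.

While $\theta_n\le\delta$ we have $1-e^{-2\theta_n}\ge2(1-\delta)\theta_n$. One use of Eq.~(\ref{cut}) then raises the lower bound from $\theta_n$ to $\theta_{n+1}$. It doubles $t$ and takes at most $2+\delta/[4(1-\delta)^2\theta_n]$ iterations. The bound first exceeds $\delta$ after $N=O(\ln i)$ uses. Summing the geometric series shows that these take at most $2N+\omega i$ iterations.

Spend the remaining iterations, at least $(1-\omega)i-2N$ in number, on a last use of Eq.~(\ref{cut}) with $\theta=\delta$. Then $\Theta_i(2^{N+2}/u)\to\infty$, uniformly over the $u$ allowed in (\ref{bottle}). Thus $h_A,h_B,h_C\le i^C/u$ with probability tending to one, and Eq.~(\ref{up}) gives (\ref{bottle}).

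Now let $0<\beta<\kappa$ and choose $\eta$ with $(1+\eta)\beta<\kappa$. There are arbitrarily large $u$ with $4q(u)^2\ln u\ge(1+\eta)\beta$. For $i=\lceil\beta^{-1}\ln u\rceil$, Eq.~(\ref{bottle}) gives $\sigma^{(i)}\le10\,i^Ce^{-\beta(i-1)}$. Hence $\zeta\ln2\ge\kappa$. If $\kappa$ is a true limit, one may take $u=e^{\beta i}$ for every large $i$, so this bound holds for the lower limit too. By Eq.~(\ref{always}), the lower limit of $-i^{-1}\ln\sigma^{(i)}$ is always at least $\ln(5/3)$. This proves Result 2.

\medskip\noindent\emph{Decay faster than any power.}
Suppose $q(u)\sim q_0(\ln u)^{-\alpha}$ with $0<\alpha<1/2$, so that $\kappa=\infty$. (The symbol $\sim$ means that the ratio tends to one.) The same inequalities give the leading behavior,
\begin{equation}
-\ln\sigma^{(i)}\sim(4q_0^2\,i)^{1/(2\alpha)}. \label{fast}
\end{equation}

For $0<\epsilon<1$ define $\ln u_\pm=(1\pm\epsilon)(4q_0^2i)^{1/(2\alpha)}$, so that $4i\,q(u_\pm)^2\to(1\pm\epsilon)^{-2\alpha}$. Equation (\ref{bottle}) gives $\sigma^{(i)}\le10\,i^C/u_-$ for large $i$.

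For the reverse bound, let $w_2=q(u_+)^2+96q(u_+)^3$ and $w_{j+1}=w_j+4w_j^2+208w_j^3$. Equations (\ref{tail}) and (\ref{init}) give $X_j(19^ju_+)\le w_j$. For some $\eta>0$ and all large $i$ we have $1/w_2\ge(4+2\eta)i$. Also $1/w_{j+1}\ge1/w_j-4-208w_j$. Once $208/(\eta i)\le\eta$, induction gives
\[
1/w_j\ge(4+2\eta)i-(4+\eta)j\ge\eta i\qquad(2\le j\le i).
\]
So $\sigma^{(i)}\ge(30\cdot19^iu_+)^{-1}$ for large $i$, by Eq.~(\ref{low}). Since $i=o(\ln u_\pm)$ and $\epsilon$ is arbitrary, Eq.~(\ref{fast}) follows.

For independent bonds $q(u)^2\le P(r_m>u)\le3q(u)^2$, so condition (\ref{crit}) reads $\int_1^\infty q(u)^2\,du/u<\infty$. This is the logarithmic moment of the smaller of two bond resistances. Table~\ref{tab} collects the four regimes.

\begin{table}[h]
\caption{Conductivity for independent bonds with $P(r>u)\sim q_0(\ln u)^{-\alpha}$. Every lighter tail, including every power law, belongs to the first row.}
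\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline\hline
Tail & $\zeta$ & Behavior\\
\hline
$\alpha>1/2$ & $\ln(5/3)/\ln2$ & $(5/3)^i\sigma^{(i)}\to\sigma_*>0$\\
$\alpha=1/2$, $4q_0^2\le\ln(5/3)$ & $\ln(5/3)/\ln2$ & $(5/3)^i\sigma^{(i)}\to0$\\
$\alpha=1/2$, $4q_0^2>\ln(5/3)$ & $4q_0^2/\ln2$ & $-\ln\sigma^{(i)}\sim4q_0^2\,i$\\
$0<\alpha<1/2$ & $\infty$ & $-\ln\sigma^{(i)}\sim(4q_0^2\,i)^{1/(2\alpha)}$\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion}

For identical bonds, Eq.~(\ref{rec}) gives the classical factor $5/3$ of Gefen \emph{et al.} \cite{gefen81}. Reference \cite{cvs} rejects this factor for the array, on the ground that it comes from a two-terminal measurement. However, the triangle-star equivalence holds for all values of the three apex potentials. Equations (\ref{up}) and (\ref{low}) with $\epsilon=0$ give $\sigma^{(i)}=(3/5)^i\sigma_0$ exactly.

The walker quantities of Ref.~\cite{cvs} are tied to the conductivity by $\sigma^{(i)}=f_w^{(i)}D_w^{(i)}$, where $f_w^{(i)}=(3^{i+1}-1)/2^{2i+1}$. For $\sigma_0=1$ this requires $D_w^{(1)}=3/5$, against the simulated value $0.650$. It also requires $\mu_w^*=\ln5/\ln2\approx2.322$, against the extrapolated $2.133$. That much only confirms the standard value. The new statement, in the same notation, is that for independent bonds
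\[
\mu_w^*=\frac{\max\{\ln5,\ \ln3+\kappa\}}{\ln2}.
\]

Nonrandom anisotropic bonds were treated by Kozlov \cite{kozlov} and by Barlow \emph{et al.} \cite{bhhw}, who showed that isotropy is restored at large scales. For random cells, Kumagai and Kusuoka \cite{kk} and Kumagai \cite{kum} proved homogenization when the conductances are bounded above and away from zero. The use of a mean energy that decreases under renormalization comes from that line of work. Croydon, Hambly and Kumagai \cite{chk} relaxed the upper bound.

Cao, Jiao and Qiu \cite{cjq} removed the upper bound entirely. They replaced the lower bound by a moment condition, which here is equivalent to $\av{r_m}<\infty$, and they note that it is optimal for the unit interval. Their theorem covers all nested fractals and nonlinear energies, and includes convergence of the energy forms and random walks. None of those extensions is attempted here. For the conductivity of the Sierpinski triangle, Result 1 replaces their condition by one that is necessary and sufficient. For example, the tails $q(u)\sim u^{-\alpha}$ with $\alpha\le1/2$ violate their condition, as does every logarithmic tail in Table~\ref{tab}. Renormalizing a few times first does not help, because $a'\ge a_1$ keeps the mean resistance infinite. I know of no earlier necessary condition, and of no earlier determination of the exponent in the last three rows of the table.

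Result 2 can be interpreted through the critical-path idea of Ambegaokar, Halperin and Langer \cite{ahl}. Gefen \emph{et al.} \cite{gefen84} found that removing a small fraction $q$ of the bonds disconnects the triangle after about $1/(4q^2)$ iterations. Shinoda \cite{shinoda} studied this essential singularity rigorously. The bottleneck resistance $u$ at iteration $i$ should therefore satisfy $4i\,q(u)^2\approx1$, that is, $u\approx e^{\kappa i}$. Equations (\ref{wave}) and (\ref{bottle}) show that the exponent is set by the larger of this bottleneck and the geometric resistance $(5/3)^i$, and not by their product.

Distribution-dependent exponents near a Euclidean percolation threshold were proposed by Kogut and Straley \cite{ks}. A similar ``larger of two exponents'' rule was obtained for that problem by Straley \cite{straley} and by Machta, Guyer and Moore \cite{mgm}. There a power-law tail is enough to change the exponent, whereas on the Sierpinski triangle no power-law tail does so.

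\section{Concluding remarks}

Disorder affects the law $\sigma^{(i)}\sim\sigma_*(3/5)^i$ at two separate thresholds. The amplitude vanishes exactly when $\av{\ln(1+r_m)}$ diverges. The exponent changes, for independent bonds, exactly when $\kappa$ exceeds $\ln(5/3)$, and beyond that point it varies continuously with $\kappa$. Neither threshold depends on the distribution of the very good conductors.

Two quantities are not determined here. One is the value of $\sigma_*$ for a given distribution. The other is the rate at which $(5/3)^i\sigma^{(i)}$ vanishes between the two thresholds.

\appendix

\section{Bounds for the infinite array}

Call a triangle of the array \emph{bad} if the exceptional event in Eq.~(\ref{up}), or in Eq.~(\ref{low}), occurs for it. Triangles are bad independently, with probability at most $\epsilon\le1/12$. Each shares a node with six others. The probability that a chain of $n+1$ distinct bad triangles starts at a given node is at most $3\cdot6^n\epsilon^{n+1}\le3\epsilon\,2^{-n}$. So all bad clusters are finite.

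On the nodes of each bad cluster let $f$ equal the mean of $\ell$ over those nodes. Elsewhere let $f=\ell$. Then $\varphi=f-\ell$ is stationary, and $|\varphi|>n$ at a node requires a chain as above. Hence
\[
\av{\varphi^2}\le3\epsilon\sum_{n\ge0}(2n+1)2^{-n}=18\epsilon.
\]
Let $\mathcal N(f)$ be the sum of the squared differences of $f$ over the three sides of a triangle. We have $\mathcal N(\ell)=3/2$ and $\av{\mathcal N(\varphi)}\le9\av{\varphi^2}$. The cross terms have zero average by stationarity, so
\begin{equation}
\av{\mathcal N(f)}\le\tfrac32(1+108\epsilon). \label{N}
\end{equation}
Since $f$ is constant on every bad triangle, $\mathcal E(f)\le t\,\mathcal N(f)$. This proves Eq.~(\ref{up}).

For Eq.~(\ref{low}) we use a stream function, as in planar duality \cite{keller}. The empty downward triangles will be called holes. A triangle with center $O$ borders three holes, centered at $2O-C$, $2O-A$ and $2O-B$, across the sides $AB$, $BC$ and $CA$. So the triangles meet the holes in the same pattern as they meet the nodes, up to inversion.

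Apply the construction above to the hole centers, with the gradient of $\ell$ turned through a right angle. It gives a function $\psi$ that obeys Eq.~(\ref{N}) and takes a single value on the three holes around each bad triangle. Feed into each triangle the apex currents
\[
J_A=\psi_{AB}-\psi_{CA},\qquad J_B=\psi_{BC}-\psi_{AB},\qquad J_C=\psi_{CA}-\psi_{BC}.
\]
They sum to zero over each triangle and around each node, and they vanish on bad triangles. Their averages are those of the linear stream function. With the proper sense of rotation, this gives $\av{\sum_PJ_P\ell_P}=\sqrt3/2$, where $P$ runs over $A,B,C$.

For any $\varphi$ admitted in Eq.~(\ref{def}), stationarity and current conservation at the nodes give $\av{\sum_PJ_P\varphi_P}=0$. The Cauchy--Schwarz inequality on the star then yields
\[
\tfrac34\le\av{\mathcal E(\ell+\varphi)}\,\av{aJ_A^2+bJ_B^2+cJ_C^2}
\le\av{\mathcal E(\ell+\varphi)}\;\tfrac32(1+108\epsilon)\,u.
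\]
Taking the infimum over $\varphi$ proves Eq.~(\ref{low}).

\section{Tail of the arm distribution}

Let $Y_i(v)$ be the largest, over the three pairs of arms of T$_i$, of the probability that both exceed $v$. Clearly $Y_i\le X_i$. Call an arm \emph{long} if it exceeds $v$.

By Eq.~(\ref{rec}), $a'\le a_1+\min(y,z)$. So $a'>u+2v$ requires $a_1>u$, or that both arms are long in one of the pairs $(b_1,c_1)$, $(b_1,a_3)$, $(a_2,c_1)$, $(a_2,a_3)$. The other apexes are treated in the same way. Therefore
\begin{equation}
X_{i+1}(u+2v)\le X_i(u)+3X_i(v)^2+Y_i(v). \label{B1}
\end{equation}

Similarly, if $b'$ and $c'$ both exceed $3v$, one of four events occurs. Their probabilities are bounded as follows, with $X=X_i(v)$ and $Y=Y_i(v)$.
\begin{center}
\begin{tabular}{l@{\qquad}l}
$b_2$ and $c_3$ are long & $X^2$\\
$b_2$ is long, and $x,y$ each contain a long arm & $3XY+X^3$\\
$c_3$ is long, and $x,z$ each contain a long arm & $3XY+X^3$\\
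$x,y,z$ each contain a long arm & $6XY+2X^3$
\end{tabular}
\end{center}
Here a triple of arms contributes $X^3$ if they lie in three different copies, and $XY$ if exactly two share a copy. No triple lies in a single copy. Thus
\begin{equation}
Y_{i+1}(3v)\le X^2+12XY+4X^3\le17X^2. \label{B2}
\end{equation}

For $i\ge2$, apply the first bound in Eq.~(\ref{B2}) to $Y_i(9v)$, and the second to the factor $Y_{i-1}(3v)$ that appears. By the monotonicity of $X$,
\[
Y_i(9v)\le X_i(v)^2+(12\cdot17+4)X_i(v)^3.
\]
Inserting this in Eq.~(\ref{B1}), with $9v$ in place of $v$, proves Eq.~(\ref{tail}).

Equation (\ref{B1}) also gives $X_{i+1}(3v)\le5X_i(v)$. With Eq.~(\ref{cell}), this proves the first bound in Eq.~(\ref{init}). For independent bonds write $q=q(v)$. A long arm of a cell needs two bond resistances above $v$, and two long arms need three. So $X_0(v)\le q^2$ and $Y_0(v)\le q^3$. Then $X_1(3v)\le q^2+4q^3\le5q^2$ and $Y_1(3v)\le17q^4$. Finally,
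\[
X_2(9v)\le q^2+4q^3+75q^4+17q^4\le q^2+96q^3,
\]
which is the second bound.

\end{document}
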